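\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\crys}{\mathrm{crys}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\BKF}{\mathrm{BKF}_{\mathrm{rig}}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\tth}{\tilde{\theta}}

\begin{document}

\title[CM Breuil-Kisin-Fargues modules]{An elementary classification of CM Breuil-Kisin-Fargues modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

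\begin{abstract}
We give short proofs of Ansch\"utz's theorems on rigidified Breuil-Kisin-Fargues modules: they form an abelian category, those with complex multiplication are classified by their types, and the Tannakian group of the latter is the ``$p$-adic Serre group''. The proofs use neither the Fargues-Fontaine curve nor Fargues' classification theorem.
\end{abstract}

\maketitle

\section{Introduction}

Breuil-Kisin-Fargues modules go back to L.\ Fargues (cf.\ \cite{Far}), and they are the values of the cohomology theory of \cite{BMS}. Let $C/\Q_p$ be a complete, algebraically closed, non-archimedean field with residue field $k$ and tilt $C^\flat$, and let
$$
A:=A_{\mathrm{inf}}=W(\cO_{C^\flat}),
$$
with Frobenius $\varphi$. Let $\xi$ generate the kernel of $\theta\colon A\to\cO_C$ and put $\txi:=\varphi(\xi)$. A \emph{Breuil-Kisin-Fargues module} is a finitely presented $A$-module $M$, with $M[\frac1p]$ projective over $A[\frac1p]$, equipped with an isomorphism
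$$
\varphi_M\colon(\varphi^\ast M)[1/\txi]\cong M[1/\txi].
$$
We choose a section $k\to\cO_C/p$, and hence a section $W(k)\to A$. A \emph{rigidification} of $M$ is a $\varphi$-equivariant isomorphism
$$
\alpha\colon M\otimes_AB^+_\crys\cong(M\otimes_AW(k))\otimes_{W(k)}B^+_\crys
$$
which lifts the identity over $W(k)[\frac1p]$. Let $\BKF$ be the category of rigidified modules and $\BKF^\circ:=\Q_p\otimes_{\Z_p}\BKF$ its isogeny category. The \emph{\'etale realization} of $M$ is
$$
\omega(M):=(M\otimes_AW(C^\flat)[\tfrac1p])^{\varphi_M=1}.
$$
We reprove the three theorems stated by J.\ Ansch\"utz in the introduction of \cite{Ans}. The first had been indicated in \cite{BMS}, after Lemma 4.27.

\begin{theorem}[cf.\ Theorem \ref{abelian} and Corollary \ref{tannakian}]
\label{intro-abelian}
The category $\BKF$ is abelian, and $\BKF^\circ$ is Tannakian with fiber functor $\omega$.
\end{theorem}

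Let $E$ be a finite product of finite extensions of $\Q_p$. An object $M$ of one of the isogeny categories has \emph{CM by $E$} if $M[\frac1p]$ has rank $\dim_{\Q_p}E$ and an injection of $\Q_p$-algebras $E\hookrightarrow\mathrm{End}(M)$ is given. Isomorphisms of such objects are understood to be $E$-linear. Finite free modules with CM by an order of $E$ are defined in the same way. The main theorem is the following.

\begin{theorem}[cf.\ Theorem \ref{classification}]
\label{intro-cm}
The isomorphism classes of Breuil-Kisin-Fargues modules up to isogeny with CM by $E$, with or without rigidification, are in natural bijection with the functions $\Phi\colon\Hom_{\Q_p}(E,C)\to\Z$.
\end{theorem}

The same proof gives explicit representatives, and the integral classification for arbitrary orders. Now let $\Gamma:=\mathrm{Gal}(\overline{\Q}_p/\Q_p)$, where $\overline{\Q}_p\subseteq C$. Let $D_{\Q_p}$ be the pro-torus whose character group is $\mathrm{Coind}^\Gamma\Z$, the group of locally constant functions $\Gamma\to\Z$ with $\Gamma$ acting by right translation. Let $\mathcal{T}\subseteq\BKF^\circ$ be the full subcategory of objects admitting CM by some $E$.

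\begin{theorem}[cf.\ Theorem \ref{serre}]
\label{intro-serre}
The functor $\omega$ induces a tensor equivalence $\mathcal{T}\cong\Rep_{\Q_p}(D_{\Q_p})$.
\end{theorem}

In \cite{Ans}, Theorem \ref{intro-cm} is deduced from Fargues' equivalence between finite free Breuil-Kisin-Fargues modules and pairs of a $\Z_p$-lattice and a $B^+_{\mathrm{dR}}$-lattice. The rigidifications are treated by means of vector bundles on the Fargues-Fontaine curve. The later account of Howe and Klevdal \cite{HK}, in terms of admissible pairs, is also built on the curve. We observe instead that a CM module is isogenous to a free module of rank one over $\cO_E\otimes_{\Z_p}A$. Its Frobenius is then a single element, $\Phi$ is the list of exponents in the prime factorization of this element, and the rigidification is an infinite product. For local shtukas in equal characteristic such a factorization is used by Hartl and Singh (cf.\ \cite[Section 4]{HS}).

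The proof of Theorem \ref{intro-abelian} in \cite{Ans} relies on the trivialization of $M[\frac1\mu]$, where $\mu=[\epsilon]-1$, and on a criterion for freeness (cf.\ \cite[Lemmas 4.26 and 4.19]{BMS}). We replace both by Proposition \ref{ideal}: a Frobenius stable ideal of $A$ which does not vanish in $W(k)$ contains a power of $p$. We apply it to a Fitting ideal. The closest earlier argument is Morrow's (cf.\ \cite[Appendix A]{Mor}), which also uses a Fitting ideal, but one already known to contain a power of $p\mu$. The proposition follows from the idea behind Kedlaya's theorem on vector bundles on the punctured spectrum of $A$ (cf.\ \cite[Section 2]{Ked}), applied to ideals in place of bundles.

Finally, Theorem \ref{intro-cm} is itself a computation of the characters of the Tannakian group, and this gives Theorem \ref{intro-serre} directly. In particular we do not use the filtered fiber functor of \cite[Lemma 3.25]{Ans}, which turned out not to be exact (cf.\ \cite{HK}, \cite{Err}). As noted in \cite{HK}, Theorem \ref{intro-serre} is closely related to \cite[Th\'eor\`eme 6]{Ser}.

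We take for granted the basic properties of $A$ and $A_\crys$ listed in Section \ref{section-bkf}, Lang's theorem, and textbook commutative algebra and Tannakian duality. No result on Breuil-Kisin-Fargues modules is assumed.

\section{CM-objects and characters}

Let $G$ be an affine group scheme over $\Q_p$, and let $X^\ast(G)$ be the $\Gamma$-module of characters of $G_{\overline{\Q}_p}$. A representation $V$ of $G$ has CM by $E$ if it has dimension $\dim_{\Q_p}E$ and $E$ acts faithfully on it, commuting with $G$. Then $V$ is free of rank one over $E$. Hence the isomorphism classes of such $V$ form the group
$$
X_E:=\Hom(G,\Res_{E/\Q_p}\Gm)=\Hom(G_E,\mathbb{G}_{m,E}).
$$
The group law is $\otimes_E$, and the map $X_E\to X_{E'}$ induced by $\sigma\colon E\to E'$ is $V\mapsto E'\otimes_{E,\sigma}V$. As every character is defined over a finite extension,
\begin{equation}
\label{characters}
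X^\ast(G)=\varinjlim X_E,
\end{equation}
where $E$ runs through the finite Galois extensions of $\Q_p$ in $\overline{\Q}_p$. The following is standard (cf.\ \cite[Section 2]{Ans}).

\begin{lemma}
\label{formal}
Assume that $X^\ast(G)$ is torsion free, and let $D$ be the pro-torus with this character group. Then $D$ is a quotient of $G$, and for $V\in\Rep_{\Q_p}(G)$ the following are equivalent:
\begin{itemize}
\item[i)] $G$ acts on $V$ through $D$;
\item[ii)] the image of $G$ in $\mathrm{GL}(V)$ is a torus;
\item[iii)] $V$ admits CM by some $E$.
\end{itemize}
\end{lemma}
\begin{proof}
The characters are linearly independent and span a $\Gamma$-stable Hopf subalgebra of $\cO(G)\otimes\overline{\Q}_p$. This defines a quotient map $G\to D$ through which every homomorphism to a torus factors. Thus iii) implies i), and clearly i) implies ii). Assume ii). Then $V$ is a sum of irreducible representations. The weights of each of these have multiplicity one, so each has CM by its field of endomorphisms. This gives iii).
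\end{proof}

\section{Rigidified Breuil-Kisin-Fargues modules}
\label{section-bkf}

We abbreviate
$$
\cO^\flat:=\cO_{C^\flat},\qquad W^\flat:=W(C^\flat),\qquad K_0:=W(k)[\tfrac1p],\qquad B:=B^+_\crys=A_\crys[\tfrac1p],
$$
and use the following standard facts (cf.\ \cite{Fon}).
\begin{itemize}
\item The field $C^\flat$ is algebraically closed. The ring $A$ is a local domain, $W^\flat$ is a discrete valuation ring with uniformizer $p$, and $A[\frac1p]\cap W^\flat=A$.
\item Put $\tth:=\theta\circ\varphi^{-1}$. Every element of $\cO_C$ is of the form $\tth([z])$, and $|\tth([z])|=|z|^{1/p}$. We may take $\txi=p-[x]$, where $\tth([x])=p$. Thus $p$ and $\txi$ are prime elements of $A$, and $\txi$ maps to a unit in $W^\flat$ and to $p$ in $W(k)$.
\item The ring $A_\crys$ is the $p$-adic completion of $A[\xi^n/n!\,:\,n\geq1]$. It is $p$-torsion free and contains $A$, and $\txi\in pA_\crys^\times$. The map $A\to W(k)$ extends $\varphi$-equivariantly to $A_\crys$.
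\end{itemize}
The next lemma is classical as well.

\begin{lemma}
\label{lang}
\begin{itemize}
\item[i)] Let $S=A$ or $S=W^\flat$. A finite free $S$-module with a $\varphi$-semilinear bijection has a basis of fixed vectors.
\item[ii)] We have $B^{\varphi=1}=\Q_p$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Given $P\in\mathrm{GL}_d(S)$ we must solve $U\varphi(U)^{-1}=P$. By Lang's theorem \cite{Lan}, $U\mapsto U\varphi(U)^{-1}$ is a finite \'etale surjection on the smooth connected $\F_p$-group $\mathrm{GL}_d(W_n(-))$. Finite \'etale covers of $\mathrm{Spec}(S/p)$ split. So the solutions modulo $p^n$ form finite non-empty sets, and their inverse limit is non-empty.

ii) For $n\geq 1$ we have $\varphi(\xi^n/n!)\in pA_\crys$. Hence a fixed element of $A_\crys$ lies, modulo $p$, in the image of $\cO^\flat$. In this local ring $z^p=z$ forces $z\in\F_p$. Subtracting an integer, dividing by $p$ and repeating, we get $A_\crys^{\varphi=1}=\Z_p$.
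\end{proof}

We now isolate the mechanism of \cite[Lemmas 2.4 and 2.6]{Ked} (cf.\ also \cite[Lemma 4.6]{BMS}). Note that $M$ is not assumed to be finitely generated.

\begin{lemma}
\label{free}
Let $\Lambda$ be a free $W^\flat$-module of rank $d$, and let $M\subseteq\Lambda$ be an $A$-submodule with $M\cap p\Lambda=pM$. If there is an $A$-linear surjection $M\to k^d$, then $M$ is the $A$-span of a basis of $\Lambda$.
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_d\in M$ map to a basis of $k^d$. Any non-trivial $C^\flat$-linear relation among elements of $M/p\subseteq\Lambda/p$ can be scaled so that its coefficients lie in $\cO^\flat$ and one of them is a unit. It then gives a non-trivial relation in $k^d$. Hence the $e_i$ are independent in $\Lambda/p$, and form a basis of $\Lambda$. For the same reason, if $m\in M/p$, then in a scaled relation $cm=\sum c_ie_i$ the coefficient $c$ must be a unit. Thus $M=\sum Ae_i+pM$. By iteration, the coordinates of any element of $M$ lie in $\bigcap_n(A+p^nW^\flat)=A$.
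\end{proof}

\begin{proposition}
\label{ideal}
Let $I\subseteq A$ be an ideal with $\varphi(I)[1/\txi]=I[1/\txi]$ whose image in $W(k)$ is non-zero. Then $I$ contains a power of $p$.
\end{proposition}
\begin{proof}
The ideal $J:=A\cap I[\frac1p]$ satisfies $J\cap pW^\flat=pJ$. It surjects onto a non-zero ideal of $W(k)$, hence onto $k$. By Lemma \ref{free}, $J=aA$ for some $a$ which is a unit in $W^\flat$. The image of $a$ in $W(k)$ is non-zero. The elements $a$ and $\varphi(a)$ generate the same ideal of $A[1/(p\txi)]$. As $p$ and $\txi$ are prime,
$$
\varphi(a)=u\,p^m\,\txi^n\,a\qquad\text{with } u\in A^\times,\ m,n\in\Z.
$$
Taking valuations in $W^\flat$ gives $m=0$, and then taking valuations in $W(k)$ gives $n=0$. So the image $a_0\neq0$ of $a$ in $\cO^\flat$ satisfies $|a_0|^p=|a_0|$. Therefore $a\in A^\times$ and $J=A$.
\end{proof}

The original application of Lemma \ref{free} is the following (cf.\ \cite[Lemma 2.6]{Ked}).

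\begin{lemma}
\label{lattice}
Let $N$ be a finite projective $A[\frac1p]$-module and let $\Lambda\subseteq N\otimes_AW^\flat$ be a $W^\flat$-lattice. Then $M:=N\cap\Lambda$ is finite free over $A$, with $M[\frac1p]=N$ and $M\otimes_AW^\flat=\Lambda$. In particular, $N$ is free.
\end{lemma}
\begin{proof}
Clearly $M[\frac1p]=N$ and $M\cap p\Lambda=pM$. Embed $N$ as a direct summand of $A[\frac1p]^r$, scaled so that $\Lambda\subseteq(W^\flat)^r$. Then $M\subseteq A^r$. The image of $M$ in $W(k)^r$ spans $N\otimes_AK_0$, so it is free over $W(k)$ of rank $d=\mathrm{rk}(N)$ and surjects onto $k^d$. Now apply Lemma \ref{free}.
\end{proof}

Call a module \emph{pseudo-coherent} if it has a resolution, possibly infinite, by finite free modules. If two terms of a short exact sequence are pseudo-coherent, so is the third. Moreover, a surjection from a finitely presented module onto a pseudo-coherent one has finitely presented kernel (cf.\ \cite[Proposition 1.4]{Bie} for both facts). To handle kernels we need the following part of \cite[Lemma 4.9]{BMS}.

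\begin{lemma}
\label{coherent}
A finitely presented $A$-module $M$ with $M[\frac1p]$ projective is pseudo-coherent.
\end{lemma}
\begin{proof}
As $M[\frac1p]$ is free, $M$ has a finite free submodule with quotient killed by some $p^n$. So we may assume $p^nM=0$. The module $M/p$ is finitely presented over the valuation ring $A/p$. It is therefore the cokernel of an injection of finite free $A/p$-modules, and so it is pseudo-coherent over $A$. Thus $pM$ is finitely presented. By induction on $n$ it is pseudo-coherent, and then so is $M$.
\end{proof}

\begin{theorem}
\label{abelian}
The category $\BKF$ is abelian. Its kernels and cokernels are those of the underlying $A$-modules.
\end{theorem}
\begin{proof}
Recall that Fitting ideals commute with base change, and that a finitely presented module is projective of rank $r$ if and only if $\Fit_{r-1}=0$ and $\Fit_r=(1)$ (cf.\ \cite[Section 20.2]{Eis}).

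Let $f\colon M\to N$ be a morphism in $\BKF$. The $A$-module $Q:=\mathrm{coker}(f)$ is finitely presented. By right exactness it inherits a Frobenius and an isomorphism
$$
Q\otimes_AB\cong(Q\otimes_AK_0)\otimes_{K_0}B.
$$
Thus $Q\otimes_AB$ is free of rank $r:=\dim_{K_0}(Q\otimes_AK_0)$. Since $A\subseteq B$, we get $\Fit_{r-1}(Q)=0$. The ideal $I:=\Fit_r(Q)$ has non-zero image in $K_0$, and the Frobenius of $Q$ gives $\varphi(I)[1/\txi]=I[1/\txi]$. By Proposition \ref{ideal}, $I$ contains a power of $p$. Hence $Q[\frac1p]$ is projective and $Q\in\BKF$.

By Lemma \ref{coherent} the modules $M,N,Q$ are pseudo-coherent. Therefore so are $\mathrm{im}(f)$ and $\ker(f)$, and in particular they are finitely presented. The sequences
$$
0\to\mathrm{im}(f)\to N\to Q\to0,\qquad 0\to\ker(f)\to M\to\mathrm{im}(f)\to0
$$
split after inverting $p$. So $\ker(f)[\frac1p]$ is projective, and the kernel of $f$ commutes with base change to $B$ and to $K_0$. The rigidification of $M$ therefore restricts to $\ker(f)$. So does the Frobenius, because $\varphi^\ast$ and localization are exact. We have obtained a kernel and a cokernel of $f$ in $\BKF$. The map from the coimage to the image is bijective, hence an isomorphism.
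\end{proof}

We turn to isogenies. By finite presentation, morphisms up to isogeny are the linear maps $M[\frac1p]\to N[\frac1p]$ which respect the Frobenii, and the rigidifications if these are given. Lemma \ref{lang}, applied to $M\otimes_AW^\flat$ modulo torsion, shows that
\begin{equation}
\label{comparison}
\omega(M)\otimes_{\Q_p}W^\flat[\tfrac1p]=M\otimes_AW^\flat[\tfrac1p].
\end{equation}
As $W^\flat[\frac1p]$ is a field containing $A$ and $M[\frac1p]$ is free, $\omega$ is an exact tensor functor, and it is faithful on both isogeny categories. By a \emph{model} of $M$ we mean a finite free $A$-submodule $M'\subseteq M[\frac1p]$ with $M'[\frac1p]=M[\frac1p]$ which is a Breuil-Kisin-Fargues module under $\varphi_M$.

\begin{lemma}
\label{models}
The map
$$
T\mapsto M_T:=M[\tfrac1p]\cap(T\otimes_{\Z_p}W^\flat)
$$
is a bijection from the $\Z_p$-lattices in $\omega(M)$ to the models of $M$. An endomorphism of $M$ up to isogeny maps $M_T$ to $M_{T'}$ if and only if it maps $T$ to $T'$.
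\end{lemma}
\begin{proof}
By Lemma \ref{lattice}, $M_T$ is finite free and $M_T\otimes_AW^\flat=T\otimes_{\Z_p}W^\flat$. In a basis of $M_T$, the matrix of $\varphi_M$ and its inverse have entries in $A[1/(p\txi)]\cap W^\flat=A[1/\txi]$. So $M_T$ is a model. By Lemma \ref{lang} and the equality $A[\frac1p]\cap W^\flat=A$, the inverse map is $M'\mapsto T(M'):=(M'\otimes_AW^\flat)^{\varphi_M=1}$. The last assertion follows from these two formulas.
\end{proof}

\begin{corollary}
\label{tannakian}
The functor $\omega$ identifies $\BKF^\circ$ with $\Rep_{\Q_p}(G)$, where $G:=\mathrm{Aut}^\otimes(\omega)$.
\end{corollary}
\begin{proof}
The tensor category $\BKF^\circ$ is abelian by Theorem \ref{abelian}. It is rigid because every object is isogenous to a finite free one. The functor $\omega$ is exact and faithful, so that in particular the unit object has endomorphism ring $\Q_p$. This is all that Tannakian duality requires (cf.\ \cite[Theorem 2.11]{DM}).
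\end{proof}

In \cite[Definition 2.1]{Ans} an object is said to admit CM if merely the identity component of the image of $G$ is a torus. The next lemma serves only to show that this agrees with condition ii) of Lemma \ref{formal}. Its proof is modelled on that of \cite[Lemma 3.27]{Ans}, with the Frobenius in place of the filtration.

\begin{lemma}
The group scheme $G$ is connected.
\end{lemma}
\begin{proof}
For $0\neq M\in\BKF^\circ$ let $h(M)$ be the largest $h\in\Z$ such that the matrix of $\varphi_M$, in a basis of $M[\frac1p]$, has entries in $\txi^hA[\frac1p]$. Then $h(M\oplus N)=\min(h(M),h(N))$, and $h(M^{\otimes n})=nh(M)$ because $\txi$ is prime.

Suppose that $G$ acts on $\omega(M)$ through a finite quotient. We must show that it acts trivially. All $M^{\otimes n}$ are direct sums of objects from a finite list, so $h(M)=0$. Likewise $h(M^\vee)=0$. In a basis of a model, the matrix of $\varphi_M$ and its inverse therefore have entries in $A[\frac1p]\cap W^\flat=A$. By Lemma \ref{lang} there is a basis of fixed vectors, and in this basis the matrix of the rigidification has entries in $\Q_p$. As it lifts the identity, it is the identity. So $M$ is a sum of unit objects.
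\end{proof}

\section{Breuil-Kisin-Fargues modules with CM}

From the previous section, the classification uses only \eqref{comparison} and Lemmas \ref{lang} and \ref{models}. Let $\cO_E$ be the maximal order of $E$. We put
$$
A_E:=\cO_E\otimes_{\Z_p}A,\qquad\tth_\tau:=\tau\otimes\tth\colon A_E\to\cO_C\quad\text{for }\tau\in\Hom_{\Q_p}(E,C),
$$
and let $\varphi$ act on $A_E$ through $A$.

The ring $A$ contains $W(\overline{\F}_p)$. Hence $A_E$ is a finite product of rings
$$
R=A[\pi]=A[X]/(P),
$$
where $\pi$ is a uniformizer of a field factor of $E$, and $P$ is the image of its Eisenstein polynomial under an embedding of the maximal unramified subring into $A$. Put $e:=\deg P$. The ring $R$ is $\pi$-torsion free and $\pi$-adically complete with $R/\pi=\cO^\flat$, so it is a local domain. Its quotient $R\otimes_AW(k)$ is a discrete valuation ring. Each $\tth_\tau$ factors through exactly one $R$. Exactly $e$ of them factor through a given $R$, and these are distinguished by the values $\tau(\pi)$.

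Given $\tau$, with corresponding factor $R$, choose $x_\tau\in\cO^\flat$ with $\tth([x_\tau])=\tau(\pi)$. Let $\txi_\tau\in A_E$ be the element with component $\pi-[x_\tau]$ in $R$ and component $1$ in all other factors. By construction,
\begin{equation}
\label{zeros}
\tth_{\tau'}(\txi_\tau)=0\quad\text{if and only if}\quad\tau'=\tau.
\end{equation}
For $\Phi\colon\Hom_{\Q_p}(E,C)\to\Z$ we write $\txi_\Phi:=\prod_\tau\txi_\tau^{\Phi(\tau)}$.

\begin{lemma}
\label{factorization}
Each $\pi-[x_\tau]$ is a prime element of its factor $R$, and $\txi$ equals $\prod_\tau\txi_\tau$ up to a unit of $A_E$. Consequently, the units of $A_E[1/\txi]$ are the elements $u\txi_\Phi$ with $u\in A_E^\times$.
\end{lemma}
\begin{proof}
Recall that $\txi=p-[x]$, and note that $|x_\tau|^e=|x|$. The element $P([x_\tau])\in A$ is killed by $\tth$ and is congruent to $x_\tau^e$ modulo $p$. So it is a unit multiple of $\txi$, and
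$$
R/(\pi-[x_\tau])=A/(P([x_\tau]))=A/(\txi)\cong\cO_C.
$$
Thus the $e$ elements $\pi-[x_\tau]$ of $R$ are primes dividing $\txi$. They are pairwise non-associate by \eqref{zeros}, so their product divides $\txi$. The quotient is a unit, as one sees by comparing absolute values in $R/\pi=\cO^\flat$.
\end{proof}

\begin{definition}[{cf.\ \cite[Definition 4.5]{Ans}}]
We let $M_\Phi$ be the module $A_E$ with Frobenius $\txi_\Phi\varphi$. It is a finite free Breuil-Kisin-Fargues module with CM by $\cO_E$.
\end{definition}

\begin{proposition}
\label{normal-form}
Every finite free Breuil-Kisin-Fargues module $M$ with CM by $\cO_E$ is isomorphic to some $M_\Phi$. If $M_\Phi$ and $M_\Psi$ are $E$-linearly isogenous, then $\Phi=\Psi$.
\end{proposition}
\begin{proof}
The $E$-module $\omega(M)$ is faithful of dimension $\dim_{\Q_p}E$, hence free of rank one. By \eqref{comparison}, each summand $M_R:=M\otimes_{A_E}R$ is therefore a free $A$-module of the same rank as $R$. Then $M_R\otimes_AW(k)$ is torsion free of rank one over the discrete valuation ring $R\otimes_AW(k)$, so it is cyclic. Nakayama's lemma gives a surjection $R\to M_R$, which is an isomorphism because the ranks over $A$ agree. Thus we may assume $M=A_E$. By Lemma \ref{factorization},
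$$
\varphi_M=u\,\txi_\Phi\,\varphi\qquad\text{for some } \Phi \text{ and some } u\in A_E^\times.
$$
By Lemma \ref{lang}, the $\cO_E$-module $T:=A_E^{u\varphi=1}$ satisfies $T\otimes_{\Z_p}A=A_E$. So $T$ is free of rank one over $\cO_E$, and a generator $y$ is a basis of $A_E$. We have $\varphi_M(y)=\txi_\Phi y$, whence $M\cong M_\Phi$.

An $E$-linear isogeny $M_\Phi\to M_\Psi$ is a unit $y$ of $A_E[\frac1p]$ with $\txi_{\Phi-\Psi}=\varphi(y)/y$. Then $\txi_{\Phi-\Psi}$ is a unit of $A_E[\frac1p]$. As the $\tth_\tau$ extend to $A_E[\frac1p]\to C$, it follows from \eqref{zeros} that $\Phi=\Psi$.
\end{proof}

The rigidifications are found by Dwork's trick. For $E=\Q_p$ the product below is the inverse of the analog of the function $\lambda$ in \cite[(1.1.1)]{Kis}.

\begin{lemma}
\label{rigidification}
The module $M_\Phi$ has exactly one $E$-linear rigidification.
\end{lemma}
\begin{proof}
Put $B_E:=E\otimes_{\Q_p}B$. For $b\in B_E$ let $\overline{b}$ be its image in $E\otimes_{\Q_p}K_0$, which we view in $B_E$ through the chosen section. With $g:=\txi_\Phi\in B_E^\times$, an $E$-linear rigidification is an element $y\in B_E^\times$ such that
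$$
\overline{y}=1\qquad\text{and}\qquad y=(\overline{g}/g)\,\varphi(y).
$$
The quotient of two solutions lies in $B_E^{\varphi=1}=E$ and reduces to $1$, so it is $1$.

For existence we may assume $g=\txi_\tau$, because the conditions are multiplicative. Then $g/\overline{g}=1-c[x_\tau]$, where $c\in p^{-1}A_E$ has component $\pi^{-1}$ in $R[\frac1p]$ and $0$ elsewhere. Since $[x]=p-\txi\in pA_\crys$ and $|x_\tau|^e=|x|$, the powers of $[x_\tau]$ tend to $0$ in $A_\crys$. Hence the units $\varphi^n(g/\overline{g})=1-\varphi^n(c)[x_\tau]^{p^n}$ of $B_E$ eventually lie in $\cO_E\otimes_{\Z_p}A_\crys$ and tend to $1$ there. The product
$$
y:=\prod_{n\geq0}\varphi^n(\overline{g}/g)
$$
therefore converges to a unit of $B_E$, and it satisfies both conditions.
\end{proof}

\begin{theorem}
\label{classification}
The following holds for Breuil-Kisin-Fargues modules, and equally for rigidified ones.
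\begin{itemize}
\item[i)] Every module up to isogeny with CM by $E$ is isomorphic to $M_\Phi$ for a unique $\Phi$, called its type.
\item[ii)] This bijection is natural: $M_\Phi\otimes_{A_E}M_\Psi\cong M_{\Phi+\Psi}$, and for a homomorphism $\sigma\colon E\to E'$ the type of $E'\otimes_{E,\sigma}M_\Phi$ is $\tau'\mapsto\Phi(\tau'\sigma)$.
\item[iii)] Let $\cO\subseteq E$ be an order. Finite free modules $M$ with CM by $\cO$ are classified by the pairs $(T,\Phi)$, where $\Phi$ is the type and $T=T(M)$ runs through the isomorphism classes of faithful $\cO$-modules which are free of rank $\dim_{\Q_p}E$ over $\Z_p$. For $\cO=\cO_E$ they are classified by $\Phi$ alone.
\end{itemize}
\end{theorem}
\begin{proof}
i) Choose an $\cO_E$-stable lattice $T\subseteq\omega(M)$. By Lemma \ref{models} the model $M_T$ has CM by $\cO_E$, and Proposition \ref{normal-form} applies. Rigidifications depend only on $M[\frac1p]$. So by Lemma \ref{rigidification} every module with CM has a unique $E$-linear one, and we may ignore them throughout.

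ii) The first assertion is clear. The image of $\txi_\tau$ in $A_{E'}$ divides $\txi$, and by \eqref{zeros} it is killed by $\tth_{\tau'}$ exactly when $\tau'\sigma=\tau$. By Lemma \ref{factorization} it is a unit times $\prod_{\tau'\sigma=\tau}\txi_{\tau'}$. As we saw in the proof of Proposition \ref{normal-form}, the unit does not affect the type.

iii) By i) and Lemma \ref{models}, the modules of type $\Phi$ are the models of $M_\Phi$ attached to the $\cO$-stable lattices $T\subseteq\omega(M_\Phi)\cong E$. Up to isomorphism these lattices are exactly the $\cO$-modules in the statement. As $\omega$ is faithful, the $E$-linear endomorphisms of $M_\Phi$ up to isogeny are the elements of $E$. Hence the $\cO$-linear isomorphisms between two such models correspond to the $\cO$-linear isomorphisms between their lattices. For $\cO=\cO_E$ every such lattice is free.
\end{proof}

\begin{theorem}
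\label{serre}
For $G=\mathrm{Aut}^\otimes(\omega)$, the type defines an isomorphism $X^\ast(G)\cong\mathrm{Coind}^\Gamma\Z$, and $\omega$ induces a tensor equivalence $\mathcal{T}\cong\Rep_{\Q_p}(D_{\Q_p})$.
\end{theorem}
\begin{proof}
Let $E\subseteq\overline{\Q}_p$ be finite Galois over $\Q_p$. By Corollary \ref{tannakian} and Theorem \ref{classification}, the type identifies the group $X_E$ with the group of functions $\mathrm{Gal}(E/\Q_p)\to\Z$. By part ii) of that theorem, enlarging $E$ corresponds to inflation of functions, and the Galois action corresponds to right translation. So \eqref{characters} gives $X^\ast(G)\cong\mathrm{Coind}^\Gamma\Z$. This group is torsion free, and Lemma \ref{formal} gives the equivalence.
\end{proof}

Explicitly, $D_{\Q_p}$ acts on $\omega(M_\Phi)$ through the homomorphism $D_{\Q_p}\to\Res_{E/\Q_p}\Gm$ which pulls the character $\tau$ back to the function $\gamma\mapsto\Phi(\gamma\tau)$. This is the reflex norm of $(E,\Phi)$ (cf.\ \cite[Proposition 4.10]{Ans}).

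\end{document}
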